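\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.74,0.78}]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathbf e}
\newcommand{\gep}{\varepsilon}

\title[Bridges conditioned to stay positive]
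{Invariance principles for bridges conditioned to stay positive:
triangular arrays and exchangeable steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two invariance principles for bridges conditioned to stay positive,
with endpoints that may approach zero at any rate. The first holds for every
triangular array of random walks that obeys a local limit theorem, with an
arbitrary L\'evy limit. It contains the theorem of Caravenna and Chaumont for
asymptotically stable walks. The second concerns a uniformly random ordering
of a list of real steps and needs no local or arithmetic assumption: if the
unconditioned walks converge to a process that is not piecewise linear, then
the conditioned walks converge. Neither result requires regularity of the
half-lines. Examples show that the local limit theorem in the first result,
and the restriction on the limit in the second, cannot be dropped.
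\end{abstract}

\maketitle

\section{Introduction}

Liggett \cite{Lig} showed that the convergence of a random walk to a stable
process survives conditioning on the final value. For bridges that must also
stay positive, the reference result is due to Caravenna and Chaumont
\cite{CC}, after work of Kaigh \cite{Kai} and Sohier \cite{Soh} in the Brownian
case. It concerns a fixed walk attracted to a strictly stable law with
positivity parameter in $(0,1)$. The steps are either lattice, or absolutely
continuous with a bounded convolution power. The proof uses the local
estimates of Vatutin and Wachtel \cite{VW} and Doney \cite{Don}, and through
them regular variation.

The method was later carried to cones, with a Brownian limit, by Duraj and
Wachtel \cite{DurW}. Uribe Bravo \cite{Uri} constructed the positive bridges
of all L\'evy processes that have bounded densities and are regular for both
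half-lines. For step laws that vary with the length of the walk, Chaumont and
Doney \cite{CD} proved convergence of meanders started at zero. For bridges of
such arrays, the closest result we know is the recent one of Xu \cite{Xu}. It
treats centered, uniformly aperiodic, integer steps with uniform exponential
moments, and the limit is Brownian.

A second line of work deals with exchangeable steps. If the steps are
skip-free and the bridge is a first passage path, or if the bridge goes from
zero to zero and has no ties, the number of cyclic shifts that satisfy the
constraint is deterministic. The conditioning then reduces to the
transformation of Vervaat \cite{Ver} or a variant of it. This is much used for
trees and maps with given degrees, see \cite{BM,Mar}. In continuous time,
Chaumont and Uribe Bravo \cite{CU} and Angtuncio and Uribe Bravo \cite{AU}
obtain the Vervaat transform by conditioning a regular bridge from zero to
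zero to stay above $-\gep$, as $\gep\downarrow0$. For general steps and
endpoints the number of admissible shifts is random and depends on the
microscopic structure of the path, and the conditioned law is biased by it.

Our aim is to show that, in both settings, positivity costs essentially no
additional hypothesis. For arrays of random walks we assume only the local
limit theorem by which one proves convergence of the unconditioned bridges.
For random orderings of a list we assume only that the unconditioned walks
converge, to a limit that is not piecewise linear.

The material is arranged as follows.
\begin{itemize}
\item Section~\ref{sec:main} contains the assumptions and the results.
\item Section~\ref{sec:prep} collects facts on exchangeability.
\item Section~\ref{sec:cycle} proves the estimate needed for lists when both
endpoints are small.
\item Section~\ref{sec:lt} studies a local time, needed when only one is small.
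\item Sections~\ref{sec:lists} and~\ref{sec:walks} prove the two theorems.
\item The appendices contain a positivity lemma and the counterexamples.
\end{itemize}

\section{The invariance principles}\label{sec:main}

\subsection{Notation and assumptions}
Given real steps $\xi_1,\xi_2,\dots$, we put $S_k=\xi_1+\dots+\xi_k$ and
$X^n_t=S_{\lfloor nt\rfloor}$ for $t\in[0,1]$. The law of the steps depends on
$n$, and \emph{the steps are already rescaled}.

A process started at $0$ is \emph{upward regular} if a.s.\ it takes strictly
positive values at arbitrarily small times, and \emph{downward regular} if its
negative is upward regular. Without regularity, a conditioned path may leave
or reach zero by a jump. To allow for this we extend paths from $[0,1]$ to
$[-1,2]$ by their initial and final values, and work in
$\Omega:=D([-1,2],\R)$ with the Skorokhod $J_1$ topology. Weak convergence in
$\Omega$ implies weak convergence in $D([0,1],\R)$ if the limit has no jump at
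the times $0$ and $1$.

Let $a,b\ge0$, and let $X$ be a process on $[0,1]$ with $X_0=0$ and $X_1=b-a$.
Our limit laws will be the weak limits on $\Omega$
\begin{equation}\label{eq:Q}
 \bQ^X_a:=\lim_{\gep\downarrow0}\
 \bbP\big(a+X\in\cdot\ \big|\ a+\inf X>-\gep\big).
\end{equation}
Their existence is part of the theorems. The first setting is the following.

\begin{hypothesis}\label{hyp:walk}
For each $n$ the steps are i.i.d., and $(S_{\lfloor nt\rfloor})_{t\ge0}$
converges in law to a L\'evy process $Y$ such that $Y_t$ has a bounded
continuous density $g_t$ for every $t>0$. One of the following holds, for all
$t\in(0,1]$ and all integers $k=k_n$ with $k/n\to t$.
\begin{itemize}
\item \emph{(Lattice case)} The steps lie in $c_n+h_n\Z$, where $h_n\to0$, and
$h_n^{-1}\bbP(S_k=z)-g_t(z)\to0$ uniformly in $z\in kc_n+h_n\Z$.
\item \emph{(Density case)} The steps have a density $f=f^{(n)}$, and
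$f^{*k}(z)-g_t(z)\to0$ uniformly in $z\in\R$.
\item \emph{(Window case)} For some $h_n\to0$ and every $\eta>0$,
$(\eta h_n)^{-1}\bbP(S_k\in[z,z+\eta h_n))-g_t(z)\to0$ uniformly in $z\in\R$.
\end{itemize}
\end{hypothesis}

For $x,y\ge0$ we define a measure on $\Omega$, in the lattice case, by
\[
 \bbK^n_{x,y}(F):=h_n^{-1}\,\bbE\big[F(x+X^n);\
 x+S_k\ge0\text{ for }0<k<n,\ x+S_n=y\big].
\]
In the window case the last condition becomes $x+S_n\in[y,y+h_n)$. In the
density case we integrate $F$ against $\prod_{i=1}^nf(s_i-s_{i-1})$ over
$s_1,\dots,s_{n-1}\ge0$, with $s_0=x$ and $s_n=y$. The \emph{positive bridge}
$\bbP^{\uparrow,n}_{x,y}$ is $\bbK^n_{x,y}$ divided by its mass. Its
\emph{strict version} is defined with $x+S_k>0$ in place of $x+S_k\ge0$.

In the second setting, $(\xi_1,\dots,\xi_n)$ is a uniformly random ordering of
a deterministic list of reals $d_1,\dots,d_n$, which depends on $n$. Its
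\emph{characteristics} are $s_n=\sum_id_i$ and
$\kappa_n=\sum_id_i^2\delta_{d_i}$. By a theorem of Kallenberg
(\cite{Kal73}, see also \cite[Chapter~16]{Kal}), $X^n$ converges in law in
$D([0,1],\R)$ if and only if $s_n\to s\in\R$ and $\kappa_n$ converges weakly
to a finite measure $\kappa=\sigma^2\delta_0+\sum_j\beta_j^2\delta_{\beta_j}$.
The limit is then
\begin{equation}\label{eq:EI}
 X_t=st+\sigma B_t+\sum_j\beta_j\big(\ind_{\{U_j\le t\}}-t\big),
\end{equation}
where the Brownian bridge $B$ and the uniform variables $U_j$ are independent.
The law of $X$ depends continuously on $(s,\kappa)$, and every c\`adl\`ag
process on $[0,1]$ with exchangeable increments, started at $0$, is a mixture
of such processes.

\begin{hypothesis}\label{hyp:list}
The steps are a uniformly random ordering of a deterministic list, and
$X^n\Rightarrow X$. The process $X$ is not piecewise linear, that is,
$\sigma>0$ or infinitely many $\beta_j$ are nonzero.
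\end{hypothesis}

\subsection{The results}

\begin{theorem}\label{th:walk}
Assume Hypothesis~\ref{hyp:walk}. Let $x_n,y_n\ge0$ converge to
$a,b\in[0,\infty)$, with $g_1(b-a)>0$ and, in the lattice case,
$y_n-x_n\in nc_n+h_n\Z$. Let $X$ be the bridge of $Y$ from $0$ to $b-a$ of
length $1$. Then the positive bridge is well defined for large $n$, and
\[
 \bbP^{\uparrow,n}_{x_n,y_n}\Longrightarrow\bQ^X_a\qquad\text{on }\Omega.
\]
The same holds for the strict version. The convergence also holds in
$D([0,1],\R)$, provided that $Y$ is upward regular if $a=0$ and downward
regular if $b=0$.
\end{theorem}

\begin{theorem}\label{th:list}
Assume Hypothesis~\ref{hyp:list}. Let $x_n\ge0$ and $y_n:=x_n+s_n\ge0$
converge to $a,b\in[0,\infty)$. Then
\[
 \bbP\big(x_n+X^n\in\cdot\ \big|\ x_n+S_k\ge0\text{ for all }k\le n\big)
 \Longrightarrow\bQ^X_a\qquad\text{on }\Omega.
\]
The convergence also holds in $D([0,1],\R)$, provided that $X$ is upward
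regular if $a=0$ and downward regular if $b=0$.
\end{theorem}

In Theorem~\ref{th:list} the limit is the Vervaat transform of $X$ when
$a=b=0$. When $a>0=b$ it is given by \eqref{eq:onesided} below.

Both regularity properties hold for processes of infinite variation
\cite[Theorem~1]{AU}, and for strictly stable processes with positivity
parameter in $(0,1)$. If $Y$ has both, the limit in Theorem~\ref{th:walk} is
the positive bridge from $a$ to $b$ used in \cite{CC,Uri}, because that bridge
is weakly continuous in $(a,b)$ \cite[Theorem~1]{Uri}. The classical local
limit theorems \cite{GK,Sto} give the following.

\begin{corollary}[Domains of attraction]
Let $(T_k)$ be any real random walk such that $(T_n-n\mu_n)/a_n$ has a
nondegenerate limit law, for some $a_n>0$ and $\mu_n\in\R$. Then
Theorem~\ref{th:walk} applies to $S_k=(T_k-k\mu_n)/a_n$. One is in the lattice
case if $T_1$ is lattice, and otherwise in the window case, with
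$h_n=\Delta/a_n$ for any $\Delta>0$. The density case applies if $T_1$ has a
density with a bounded convolution power.
\end{corollary}

This contains the invariance principle of \cite{CC}. It adds singular step
laws, linear boundaries and asymmetric Cauchy limits. The arrays of \cite{Xu}
satisfy Hypothesis~\ref{hyp:walk} as well, see Lemma~2.1 there. The simplest
instance of Theorem~\ref{th:list}, combined with \cite{Ver}, is the following.

\begin{corollary}[Brownian case]
Suppose that $\max_i|d_i|\to0$ and $\sum_id_i^2\to1$, and that $x_n$ and
$x_n+\sum_id_i$ are nonnegative and tend to $0$. The walk from $x_n$ that takes
these steps in uniformly random order, conditioned to stay nonnegative,
converges to the normalized Brownian excursion.
\end{corollary}

\begin{remark}
Theorem~\ref{th:list} extends to any exchangeable steps with $x_n+S_n\ge0$
whose characteristics lie outside each neighborhood of $(s,\kappa)$ with
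probability $o(1/n)$. Indeed, given the list, the constraint has probability at
least $1/n$ (see \S\ref{sec:shift}). So the characteristics still converge in
probability after conditioning.
\end{remark}

\begin{remark}\label{rem:sharp}
One might hope that positive bridges have a universal limit whenever the
unconditioned bridges converge. This is false in both settings. There are two
sequences of lists with the same piecewise linear limit and different
conditioned limits. There is also an i.i.d.\ array whose walks converge to
Brownian motion and whose bridges converge to the Brownian bridge, while its
positive bridges converge to the zero path. See Appendix~\ref{app:ex}.
\end{remark}

For $a=b=0$, the proof of Theorem~\ref{th:list} encodes the path by a
permutation, following Spitzer \cite{Spi}, and shows that the constraint forces
one cycle to contain almost all the steps. For $a>0=b$ we show that the time
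spent near the running minimum has a universal scaling limit. This replaces
the invariance principle for local times of \cite{CD}, which needs independent
steps. The proof of Theorem~\ref{th:walk} cuts the path into three blocks, a
standard device (see \cite{AR,DW,Xu}). Its main ingredient is
Lemma~\ref{lem:entrance}, which handles all starting points $x_n\to0$ without
estimates on renewal functions. It also gives the local asymptotics of the
killed walk (Proposition~\ref{prop:local}).

\section{Preparatory material}\label{sec:prep}

\subsection{Three inequalities}
We write $c_0,c_1,c_2$ for absolute constants.

\begin{lemma}\label{lem:ineq}
Let $(\xi_1,\dots,\xi_M)$ be a uniformly random ordering of reals
$w_1,\dots,w_M$ with sum $W$.
\begin{enumerate}
\item $\bbE\big[\max_{m\le M}(\xi_1+\dots+\xi_m-mW/M)^2\big]\le32\sum_iw_i^2$.
\item Two coordinatewise nonincreasing functions of disjoint sets of the
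$\xi_i$ have nonpositive covariance.
\item If the $\chi_i$ are independent Bernoulli$(p)$ variables and $r>0$, then
\[
 \sup_z\bbP\Big(\Big|\sum_iw_i\chi_i-z\Big|\le r\Big)
 \le c_0\Big(p(1-p)\sum_i\min(1,w_i^2/r^2)\Big)^{-1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_m$ be the centered sum in (1). Then $\bbE D_m^2\le\sum_iw_i^2$, and
$(D_m/(M-m))_{m<M}$ is a martingale. Doob's inequality bounds the contribution
of $m\le M/2$ by $16\sum_iw_i^2$, and the other half follows by reversal.
Part (2) is the negative association of permutation distributions \cite{JP}.
Part (3) is a special case of Esseen's form \cite{Ess} of the
Kolmogorov--Rogozin inequality.
\end{proof}

\subsection{Cyclic shifts}\label{sec:shift}
Let $\omega\in D([0,1],\R)$ with $\omega_0=0$. Put $\bar\omega_u=\omega_u$ on
$[0,1]$ and $\bar\omega_u=\omega_1+\omega_{u-1}$ on $[1,2]$. For $t\in[0,1]$,
let $\theta_t\omega\in\Omega$ be equal to $0$ for $u<0$, to
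$\bar\omega_{t+u}-\omega_t$ for $0\le u<1$, and to $\omega_1$ for $u\ge1$.
Define $\theta_{t-}\omega$ by subtracting $\omega_{t-}$ instead of $\omega_t$.
If $\omega^n\to\omega$, $\omega$ is continuous at $1$ and $t_n\to t<1$, then
\begin{equation}\label{eq:shiftcont}
 \omega^n_{t_n}\to\omega_t\ \text{ implies }\
 \theta_{t_n}\omega^n\to\theta_t\omega,\qquad
 \omega^n_{t_n}\to\omega_{t-}\ \text{ implies }\
 \theta_{t_n}\omega^n\to\theta_{t-}\omega.
\end{equation}
Indeed, the condition determines on which side of the cut a jump at $t$ falls.

We have $\inf\theta_t\omega\ge\min(0,\omega_1)-(\omega_t-\inf\omega)$. So a
walk with nonnegative endpoints stays nonnegative once it is shifted at its
minimum, and the conditioning in Theorem~\ref{th:list} has probability at
least $1/n$. Likewise, suppose that $X$ is continuous at $1$, that $X_1=b-a$
and that $\theta_tX$ has the law of $X$ for every $t$. The set of $t$ with
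$X_t-\inf X<\min(a,b)$ has positive length if $a,b>0$. Integrating over $t$,
as in \cite{Kni,Uri}, we get
\begin{equation}\label{eq:pos}
 \bbP(a+\inf X>0)>0\qquad\text{if }a,b>0.
\end{equation}

\subsection{Consequences of Hypothesis~\ref{hyp:list}}
The process \eqref{eq:EI} has the same law as $\theta_tX$, and the reversed
process $(X_{(1-t)-}-X_1)$ has the law of $-X$. Parts (2) and (3) of the next
lemma are known \cite{Kni,AU}; we include the short proofs.

\begin{lemma}\label{lem:X}
Let $X$ be as in Hypothesis~\ref{hyp:list}, and let $0<q<r<t<1$.
\begin{enumerate}
\item The variables $\inf_{[r,t]}X$, $\ \inf_{[r,t]}X-\inf_{[0,q]}X$,
$\ X_{U_j}$ and $X_{U_i}-X_{U_j}$ $(i\ne j)$ have no atoms. Nor has
$X_{U_j-}-\inf_{[0,q]}X$ on the event $\{U_j>q\}$.
\item A.s.\ there is a unique $\rho\in[0,1]$ with
$\min(X_{\rho-},X_\rho)=\inf X$. If $s=0$, then $0<\rho<1$. The only possible
atoms of $\inf X$ are $0$ and $s$.
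\item If $X$ is downward regular, then $X_{\rho-}=\inf X$. If it is upward
regular, then $X_\rho=\inf X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $J$ be a finite union of intervals and $J'$ a nonempty open interval
disjoint from $J$, of total length $|J|+|J'|<1$. Condition on the increments of
$B$ within the intervals of $J$ and on all $U_j\ind_{\{U_j\in J\}}$. This
determines the increments of $X$ within these intervals. The increment of $X$
over $J'$ is then a sum of independent terms. They include a nondegenerate
Gaussian, or infinitely many nondegenerate two-point variables with the same
probabilities. So it has no atoms, by Lemma~\ref{lem:ineq}(3) with
$r\downarrow0$ in the second case. Apply this with $J=[r,t]$, $J'=(0,r)$ and
with $J=[0,q]\cup[r,t]$, $J'=(q,r)$. For the other variables, first condition
on the jump times involved, and take $J=\emptyset$ or $J=[0,q]$.

(2) By (1) for rational $q,r,t$, and by reversal, two distinct minimizers can
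only be $0$ and $1$. This requires $s=0$ and $X\ge0$. But for $s=0$, cyclic
shifts give $\bbP(X\ge0)=\int_0^1\bbP(X_u=\inf X)\,\dd u=0$. The last
assertion follows from (1).

(3) The process $X-\beta_j\ind_{[U_j,1]}$ is of the form \eqref{eq:EI}, is
independent of $U_j$, and agrees with $X$ near $0$. If $X$ is downward regular,
so is this process, and it goes below its value at $U_j$ immediately after
$U_j$. Hence $X_{U_j}>\inf X$ for all $j$, which gives $X_{\rho-}=\inf X$. The
other statement follows by reversal.
\end{proof}

\subsection{A reduction}\label{sec:red}
In either theorem it suffices to prove convergence to a law $\mu$ that does
not depend on the choice of $x_n\to a$ and $y_n\to b$, and that equals
$\bbP(a+X\in\cdot\mid a+\inf X>0)$ when $a,b>0$. To see this, let $\mu_\gep$
be the limit for the endpoints $x_n+\gep$, $y_n+\gep$, and let
$\gep_j\downarrow0$. Choose $n_j\uparrow\infty$ such that the discrete law with
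index $n_j$ and endpoints raised by $\gep_j$ is within Prokhorov distance $1/j$
of $\mu_{\gep_j}$. These discrete laws converge to $\mu$, hence so do the
$\mu_{\gep_j}$. Thus the limit \eqref{eq:Q} exists and equals $\mu$.

\section{A giant cycle}\label{sec:cycle}

Fix a list $d_1,\dots,d_n$, and write $\Sigma(C)=\sum_{i\in C}d_i$ for
$C\subset\{1,\dots,n\}$. We recall the bijection of Spitzer \cite{Spi}; see
also \cite{AP}.

\begin{lemma}\label{lem:spitzer}
There is a bijection from permutations $\pi$ of $\{1,\dots,n\}$ to orderings
of the indices with the following properties. The ordering lists the cycles of
$\pi$ one after another, by nondecreasing mean $\Sigma(C)/|C|$. Each cycle is
read in its cyclic order, from a point such that its walk stays weakly above
its chord. In particular $\min_kS_k=-\sum_C\Sigma(C)^-$, where the sum is over
the cycles of $\pi$.
\end{lemma}

\begin{proof}
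Suppose that distinct nonempty subsets have distinct means. Then each cycle
has exactly one admissible starting point. The inverse map cuts the walk at the
vertices of its convex minorant. A general list is a limit of such lists. One
bijection occurs infinitely often along the approximation, and the weak
inequalities pass to the limit.
\end{proof}

Let $x\ge0$ and $y:=x+\sum_id_i\ge0$. Conditioning on $x+\min_kS_k\ge0$
amounts to taking $\pi$ uniformly in
\[
 \cA:=\Big\{\pi:\ \sum_C\Sigma(C)^-\le x\Big\}.
\]
This set is stable under merging two cycles, and
$\sum_C|\Sigma(C)|\le x+y$ on it. Membership in $\cA$ depends only on the
partition into cycles. So, given this partition, the cyclic orders are
independent and uniform. We now compare merging with splitting, as one does
for the split--merge dynamics of random transpositions (see \cite{DMZZ}).

\begin{proposition}\label{prop:giant}
Let $r>0$ with $r\ge x+y$. Give the index $i$ the weight
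$w_i=\min(1,d_i^2/r^2)$, and let $W=\sum_iw_i$. Let $\pi$ be uniform in $\cA$,
and let $C^*$ be a cycle of largest total weight, chosen as a function of the
partition. Then
\[
 \bbP(i\notin C^*)\le c_1W^{-1/2}\qquad\text{for every }i.
\]
\end{proposition}

\begin{proof}
Let $C_i$ be the cycle containing $i$, and $w(C_i)$ its weight. Fix $j\ne i$.
When $j\in C_i$, let $A_{ij}=\{\pi(i),\pi^2(i),\dots,j\}$ be the arc from $i$
to $j$. If $\pi\in\cA$ and $j\notin C_i$, then $\pi\circ(i\,j)$ is obtained by
merging $C_i$ and $C_j$. It belongs to $\cA$, and its arc $A_{ij}$ is the
former cycle $C_j$. This map is injective, so
\begin{equation}\label{eq:switch}
 \bbP(j\notin C_i)\le\bbP\big(j\in C_i,\ |\Sigma(A_{ij})|\le r\big).
\end{equation}

Condition on a partition with $j\in C_i$. Generate the cyclic order of $C_i$ by
placing its elements at independent uniform points of a circle of length $1$.
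The arc from $i$ to $j$ has a uniform length $p$. Given $p$, each other element
falls in it independently with probability $p$. Apply Lemma~\ref{lem:ineq}(3)
and integrate over $p$: the conditional probability that
$|\Sigma(A_{ij})|\le r$ is at most $c_2\,w(C_i)^{-1/2}$. (Removing $i$ and $j$
costs at most half of the weight if $w(C_i)\ge4$. Otherwise the bound is
trivial, for $c_2\ge2$.)

Multiplying \eqref{eq:switch} by $w_j$ and summing over $j$, we obtain
\[
 \bbE\big[W-w(C_i)\big]\le c_2\,\bbE\big[w(C_i)^{1/2}\big]\le c_2W^{1/2}.
\]
If $i\notin C^*$, then $W-w(C_i)\ge W/2$. Markov's inequality ends the proof.
\end{proof}

\section{The local time at the minimum}\label{sec:lt}

In this section Hypothesis~\ref{hyp:list} holds with $s<0$, and $y_n\ge0$ tends
to $0$. Call $k\in\{0,\dots,n-1\}$ \emph{good} if
$S_k-\min_{j\le k}S_j\le y_n$. Let $V_n\ge1$ be the expected number of good
times, and put
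\[
 L_n:=\frac1{V_n}\sum_{k\text{ good}}\delta_{k/n}.
\]
Let $I_t=\inf_{[0,t]}X$. Let $Z$ be the closed set consisting of $0$ and of the
points of $[0,1]$ at which $I$ is not locally constant. Note that
$\max Z=\rho>0$.

\begin{proposition}\label{prop:lt}
The masses $L_n[0,1]$ are bounded in $L^2$. For every subsequential limit in
law $(X,L)$ of $(X^n,L_n)$, the measure $L$ is carried by $Z$. The measure
$\bar L:=\bbE[L\mid X]$, as a function of $X$, does not depend on the lists, on
$(y_n)$ or on the subsequence. Moreover:
\begin{enumerate}
\item If $X$ is downward regular, $L$ has no atoms, and with positive
probability $\bar L[\rho-t,\rho]>0$ for all $t>0$.
\item Otherwise $Z$ is a.s.\ finite, and $\bar L$ is a positive constant times
the counting measure on $Z$.
\end{enumerate}
\end{proposition}

\subsection{Some preliminary results}
If $j\le k$ are both good, then $S_j-S_i\le y_n$ for $i\le j$, and
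$S_k-S_i\le y_n$ for $j\le i\le k$. These two events are nonincreasing in
disjoint sets of steps. By Lemma~\ref{lem:ineq}(2) and exchangeability,
$\bbP(j,k\text{ good})\le\bbP(j\text{ good})\,\bbP(k-j\text{ good})$. Hence
\begin{equation}\label{eq:second}
 \bbE\big[(L_n\otimes L_n)\{(u,u'):|u-u'|\le\eta\}\big]
 \le2\,\bbE L_n[0,\eta].
\end{equation}
In particular $\bbE\big[L_n[0,1]^2\big]\le2$.

Let $0=\tau_0<\dots<\tau_M\le n$ be the strict descending ladder epochs;
$M\ge1$ for large $n$. Put $Z_n=\{\tau_i/n:0\le i\le M\}$ and
$\Lambda_n=M^{-1}\sum_{i=1}^M\delta_{\tau_i/n}$. The steps between two
consecutive ladder epochs form a \emph{piece}. Let $\cG_n$ be generated by the
unordered collection of pieces and by the sequence of steps after $\tau_M$.
Permuting the pieces gives an ordering with the same pieces. So, given
$\cG_n$, \emph{the pieces are in uniformly random order}. The number of good
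times in $[\tau_{i-1},\tau_i)$ depends only on the $i$-th piece.

The triples $(X^n,L_n,\Lambda_n)$ are tight. We fix a subsequence along which
they converge to some $(X,L,\Lambda)$, almost surely by Skorokhod's
representation. Then $\bbE L[0,1]=1$. By Lemma~\ref{lem:X}(1) and (2), $X-I$ is
bounded away from $0$ near each point outside $Z$. So a neighborhood of such a
point contains no good time and no ladder epoch for large $n$. Conversely,
every neighborhood of a point of $Z$ eventually meets $Z_n$. Thus
\begin{equation}\label{eq:Z}
 L\text{ is carried by }Z,\qquad Z_n\to Z\text{ in the Hausdorff metric}.
\end{equation}
Let $\cF_t$ be the completed $\sigma$-field generated by $(X_u)_{u\le t}$.

\begin{lemma}\label{lem:adapted}
For $0<t<1$, $\bar L[0,t)$ is $\cF_t$-measurable. The $\sigma$-field $\cF_{0+}$
is trivial.
\end{lemma}

\begin{proof}
Let $k=\lfloor nt\rfloor$. The measure $\sum_{i\le k}\xi_i^2\delta_{\xi_i}$
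converges in probability to
\[
 \kappa^t:=t\sigma^2\delta_0+\sum_{u\le t}(\Delta X_u)^2\delta_{\Delta X_u}.
\]
Indeed, if $\gep$ differs from all $|\beta_j|$, the steps of modulus larger
than $\gep$ converge to the corresponding jumps. By Lemma~\ref{lem:ineq}(1),
the mass of the other steps differs from $(k/n)\kappa_n[-\gep,\gep]$ by
$O(\gep)$ in $L^2$.

Given the first $k$ steps, the others are therefore a uniform ordering of a
list whose characteristics converge to $(s-X_t,\kappa-\kappa^t)$. By
Kallenberg's theorem, the conditional law of $X^n$ converges in probability to
an $\cF_t$-measurable law $\Pi_t$. This is the law of the path $(X_u)_{u\le t}$
continued by a process \eqref{eq:EI} with these characteristics, run in time
$1-t$.

Let $\Phi$ be bounded and continuous. Testing against functions of the first
$k$ steps gives $\Pi_t(\Phi)=\bbE[\Phi(X)\mid\cF_t]$. If $\varphi$ is
continuous and vanishes on $[t,1]$, then $L_n(\varphi)$ is a function of the
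first $k$ steps. By uniform integrability,
\[
 \bbE[\Phi(X)L(\varphi)]=\bbE[\Pi_t(\Phi)L(\varphi)]
 =\bbE\big[\Phi(X)\,\bbE[L(\varphi)\mid\cF_t]\big],
\]
which proves the first claim. As $t\downarrow0$, we have
$(s-X_t,\kappa-\kappa^t)\to(s,\kappa)$, so $\Pi_t(\Phi)\to\bbE\Phi(X)$. Hence
$\cF_{0+}$ is independent of $X$, and so it is trivial.
\end{proof}

Next we identify $\Lambda$ as a function of $X$. Let $\Lambda^\delta$ be the
normalized Lebesgue measure on $Z^\delta:=(Z+[0,\delta])\cap[0,\max Z]$. For
measures on $[0,1]$ write $\|\nu-\nu'\|=\sup_t|\nu[0,t]-\nu'[0,t]|$. This
distance is lower semicontinuous for weak convergence.

\begin{lemma}\label{lem:Lambda}
On the event that $Z$ is infinite, $\|\Lambda-\Lambda^\delta\|\to0$ in
probability as $\delta\downarrow0$. A.s.\ on this event, $\Lambda$ has no
atoms, and $\Lambda[0,t]>0$ and $\Lambda[\rho-t,\rho]>0$ for all $t>0$.
\end{lemma}

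\begin{proof}
Define $Z_n^\delta$ and $\Lambda_n^\delta$ from $Z_n$ in the same way. The
$i$-th piece contributes $w_i=\min(\delta,(\tau_i-\tau_{i-1})/n)$ to the length
$|Z_n^\delta|$, and $\sum_iw_i^2\le\delta|Z_n^\delta|$. By
Lemma~\ref{lem:ineq}(1),
\[
 \bbE\big[\|\Lambda_n-\Lambda_n^\delta\|\ \big|\ \cG_n\big]
 \le\delta/|Z_n^\delta|+\big(32\,\delta/|Z_n^\delta|\big)^{1/2}.
\]
By \eqref{eq:Z}, the indicator of $Z_n^\delta$ converges to that of $Z^\delta$
outside a finite set. Fatou's lemma gives, for $K\ge1$,
\[
 \bbE\big[\|\Lambda-\Lambda^\delta\|;\ |Z^\delta|>K\delta\big]\le7K^{-1/2}.
\]
If $Z$ is infinite, then $|Z^\delta|/\delta\to\infty$. This proves the
convergence, and hence the absence of atoms.

Let $0<\gep<1$. On $\{M\ge1/\gep\}$, the first $\lceil\gep M\rceil$ pieces
have conditional expected duration at most $2\gep n$. So
$\bbP(\Lambda_n[0,t]<\gep,\,M\ge1/\gep)\le2\gep/t$. Since $M\to\infty$ when $Z$
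is infinite, we get $\bbP(\Lambda[0,t]<\gep,\ Z\text{ infinite})\le2\gep/t$.
Now let $\gep\downarrow0$. The last $\lceil\gep M\rceil$ pieces give the
statement at $\rho$.
\end{proof}

If $Z$ is infinite but $Z\cap[0,t]$ is finite, then $\Lambda^\delta[0,t]\to0$,
which the lemma excludes. So, up to a null set, $Z$ is infinite exactly when it
accumulates at $0$. This event lies in $\cF_{0+}$. Therefore either $X$ is
downward regular and $Z$ is a.s.\ infinite, or $Z$ is a.s.\ finite.

\subsection{Proof of Proposition~\ref{prop:lt}: the regular case}
We first show that $L$ has no atoms. On $\{M\ge1/\gep\}$, the first
$\lceil\gep M\rceil$ pieces have conditional expected $L_n$-mass at most
$2\gep L_n[0,1]$. If $\Lambda[0,\eta]<\gep$, these pieces cover $[0,\eta]$ for
large $n$. By Fatou's lemma,
$\bbE[L\{0\};\Lambda[0,\eta]<\gep]\le2\gep$. Letting $\eta\downarrow0$ and then
$\gep\downarrow0$ gives $L\{0\}=0$. Now \eqref{eq:second} and uniform
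integrability yield $\bbE\sum_uL\{u\}^2\le2\,\bbE L[0,\eta]$, which tends to
$0$ with $\eta$.

Let $w_n^*$ be the largest $L_n$-mass of one of the intervals
$[\tau_{i-1}/n,\tau_i/n)$ or $[\tau_M/n,1]$. By \eqref{eq:Z}, any limit of such
intervals has interior disjoint from $Z$, so it has no $L$-mass. Hence
$w_n^*\to0$ a.s. Lemma~\ref{lem:ineq}(1), applied to the masses of the pieces,
gives
\[
 \bbE\big[\|L_n-L_n[0,1]\,\Lambda_n\|\ \big|\ \cG_n\big]
 \le2w_n^*+\big(32\,w_n^*L_n[0,1]\big)^{1/2}\longrightarrow0.
\]
Thus $L=L[0,1]\,\Lambda$. By Lemma~\ref{lem:Lambda}, $\Lambda$ is a function of
$X$ that does not depend on the approximation. So $\bar L=H\Lambda$, where
$H\ge0$ is a function of $X$ with $\bbE H=1$. This proves (1).

Another choice of lists, of $(y_n)$ or of subsequence gives $H'\Lambda$ with
$\bbE H'=1$. Since $\Lambda[0,t)>0$, Lemma~\ref{lem:adapted} shows that
\[
 \{H>H'\}=\{H\Lambda[0,t)>H'\Lambda[0,t)\}\in\cF_t\qquad\text{for all }t>0.
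\]
This event has probability $0$ or $1$, hence $0$, because the means agree. By
symmetry $H=H'$ a.s.\qed

\subsection{Proof of Proposition~\ref{prop:lt}: the irregular case}
\label{sec:irr}
Now $Z$ is finite and $I$ is a step function. Every $u\in Z\setminus\{0\}$ is a
jump time of $X$, and by Lemma~\ref{lem:X}(1),
\begin{equation}\label{eq:straddle}
 X_u<I_{u-}<X_{u-}.
\end{equation}
So, for large $n$, no good time near $nu$ precedes the step that approximates
this jump. By Lemma~\ref{lem:adapted}, $\bar L\{0\}$ is a constant $c$. We show
that the other atoms have the same size.

Let $\Phi(u,\omega)$ be bounded and continuous, and zero unless
$\eta_0\le u\le1-\eta_0$, where $\eta_0>0$. Let $\chi$ be bounded and
continuous, and zero near $0$. Put
\[
 \Psi(u,X)=\Phi(u,X)\,\chi(I_{u-}-I_u),\qquad
 \Psi_k(\xi)=\Phi(k/n,X^n)\,\chi\big(\min_{j<k}S_j-\min_{j\le k}S_j\big).
\]
If $\Psi_k(\xi)\ne0$, then $k$ is a ladder epoch and $|\xi_k|$ exceeds a fixed
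positive constant. The number of such large steps is bounded.

Let $T_k\xi$ be the ordering that keeps $\xi_k$ in place $k$, puts the first
$n-k$ of the other steps after it, and puts the remaining $k-1$ before it. It
has the same law as $\xi$. If $\eta<\eta_0\le k/n\le1-\eta_0$, the
$\lfloor\eta n\rfloor$ steps that follow place $k$ in $T_k\xi$ are the first
steps of $\xi$. The good times after a ladder epoch depend only on the steps
that follow it. Therefore
\begin{equation}\label{eq:move}
 \bbE\sum_k\Psi_k(\xi)\,L_n\big[\tfrac kn,\tfrac kn+\eta\big]
 =\bbE\big[L_n[0,\eta]\,G_n\big],\qquad G_n:=\sum_k\Psi_k(T_k\xi).
\end{equation}
If step $k$ approximates a jump at time $u$, the path of $T_k\xi$ converges to
\[
 \theta_{1-u}\big(X-\Delta X_u\ind_{[u,1]}\big)+\Delta X_u\ind_{[u,1]},
\]
because a.s.\ $1-u$ is not a jump time. So $G_n$ converges boundedly to a
function $G(X)$. Since $\bbE G_n=\bbE\sum_k\Psi_k(\xi)$, we have
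$\bbE G(X)=\bbE\sum_u\Psi(u,X)$. Let $n\to\infty$ and then $\eta\downarrow0$ in
\eqref{eq:move}. By \eqref{eq:straddle} and uniform integrability,
\[
 \bbE\sum_u\Psi(u,X)L\{u\}=\bbE\big[L\{0\}G(X)\big]=c\,\bbE\sum_u\Psi(u,X).
\]
As $\Phi$ and $\chi$ are arbitrary, $\bar L=c\sum_{u\in Z}\delta_u$. Finally
$\bbE\bar L[0,1]=1$ shows that $c=1/\bbE[\#Z]>0$.\qed

\section{Proof of Theorem~\ref{th:list}}\label{sec:lists}

We use the reduction of \S\ref{sec:red}. If $a,b>0$, the event
$\{a+\inf X>0\}$ has positive probability by \eqref{eq:pos}, and
$\bbP(a+\inf X=0)=0$ by Lemma~\ref{lem:X}(2). The result then follows from
$X^n\Rightarrow X$. The case $a=0<b$ reduces to the case $a>0=b$ by time
reversal, which changes the list into its negative. Two cases remain.

\subsection{The case $a=b=0$}
We apply Proposition~\ref{prop:giant} with $r_n=x_n+y_n+1/n\to0$. The total
weight $W_n$ tends to infinity. This is clear if infinitely many $\beta_j$ are
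nonzero. If $\sigma>0$, then for $r_n\le\gep$ we have
$W_n\ge\gep^{-2}\kappa_n[-\gep,\gep]$, so $\liminf W_n\ge\sigma^2/\gep^2$ for
every $\gep>0$. Hence, under the conditioned law,
\begin{equation}\label{eq:dust}
 \bbE\big[1-|C^*|/n\big]\to0,\qquad \bbE\sum_{i\notin C^*}d_i^2\to0,\qquad
 \sum_C|\Sigma(C)|\le r_n.
\end{equation}

Condition on the partition, and read each cycle from a uniformly chosen
element. This gives a uniform ordering of each cycle $C$. Let $D_C$ be the
largest modulus of its centered partial sums. From any other starting point,
the partial sums of $C$ are at most $2D_C+r_n$ in modulus. In the ordering of
Lemma~\ref{lem:spitzer}, each cycle starts at a time $k$ with $|S_k|\le r_n$. By
Lemma~\ref{lem:ineq}(1) and \eqref{eq:dust}, $\bbE\sum_{C\ne C^*}D_C^2\to0$. So
the parts of the walk before and after $C^*$ have duration $o(n)$ and are
uniformly $o(1)$, in probability. They do not affect the limit in $\Omega$.

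By \eqref{eq:dust}, the characteristics of the list $(d_i)_{i\in C^*}$ converge
in probability to $(0,\kappa)$. So the walk of its uniform ordering converges
in law to $X$. Lemma~\ref{lem:spitzer} shifts this walk at a time where it is
within $r_n$ of its minimum. By Lemma~\ref{lem:X}(2) and \eqref{eq:shiftcont},
the conditioned walk converges in law to the Vervaat transform of $X$. This is
$\theta_\rho X$ if $X_\rho=\inf X$, and $\theta_{\rho-}X$ otherwise. If $X$ is
regular in both directions, it is continuous at $\rho$ by
Lemma~\ref{lem:X}(3), and the limit has no jump at $0$ or $1$.

\subsection{The case $a>0=b$}
Take $n$ so large that $x_n\ge y_n$. The walk shifted at $k$ satisfies the
constraint if and only if $x_n+S_j-S_k\ge0$ for $j\ge k$ and $y_n+S_j-S_k\ge0$
for $j\le k$. Equivalently, $k$ is good and $S_k\le x_n+\min_jS_j$. Summing
over the $n$ shifts gives, for bounded continuous $F$,
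\[
 \frac n{V_n}\,\bbE\big[F(x_n+X^n);\ x_n+\inf X^n\ge0\big]
 =\bbE\int\ind_{\{X^n_t\le x_n+\inf X^n\}}F(x_n+\theta_tX^n)\,L_n(\dd t).
\]

Work along a subsequence as in Section~\ref{sec:lt}. We claim that a.s., for
$L$-almost every $t$, we have $t<1$, $X_t\ne a+\inf X$, and
$X^n_{t_n}\to X_t$ whenever $t_n\to t$ with $nt_n$ good. In the regular case $L$
has no atoms, so $L$-almost every $t$ is a continuity point of $X$ lying in
$Z\cap(0,1)$. There $X_t=I_t$, and $I$ takes any given value at no more than
two points of $Z$. In the irregular case the claim follows from
\eqref{eq:straddle} and Lemma~\ref{lem:X}(1), since $\inf X=X_\rho$ and the
nonzero points of $Z$ are jump times.

By the claim, \eqref{eq:shiftcont} and uniform integrability, the right-hand
side converges to
\begin{equation}\label{eq:onesided}
 \Gamma(F):=\bbE\int\ind_{\{X_t\le a+\inf X\}}F(a+\theta_tX)\,\bar L(\dd t).
\end{equation}
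By Proposition~\ref{prop:lt}, $\Gamma$ does not depend on the subsequence or on
$(y_n)$. We have $\Gamma(1)>0$. In the regular case this follows from
Proposition~\ref{prop:lt}(1) and $X_{\rho-}=\inf X$, and in the irregular case
from the atom at $\rho$. So the conditioned walk converges to
$\Gamma/\Gamma(1)$. In the regular case $\bar L$ does not charge jump times, so
the limit has no jump at $0$ or $1$.\qed

\section{Proof of Theorem~\ref{th:walk}}\label{sec:walks}

We assume Hypothesis~\ref{hyp:walk} and treat the two versions together. Let
$A_k(x)$ be the event that $x+S_j\ge0$ for $1\le j\le k$, with $>$ in the strict
version. Let $\zeta$ be independent of the walk, with
$\bbP(\zeta\ge k)=e^{-k/n}$ for $k\ge0$. For $x\ge0$ put
\[
 v_n(x):=\bbP\big(A_\zeta(x)\big)>0.
\]
A tilde denotes the corresponding object for $-S$ or $-Y$. The function $v_n$
is nondecreasing, and
\begin{equation}\label{eq:v}
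 \bbP(A_k(x))\,\bbP(\zeta\le k)\le v_n(x),\qquad
 v_n(x+x')\le v_n(x)+v_n(x').
\end{equation}
For the second bound, apply the Markov property at the first time at which the
walk from $x$ violates the constraint.

For $T>0$, the law of $\inf_{[0,T]}Y$ has no atom in $(-\infty,0)$. Indeed, a
negative infimum equals $Y_q+\inf_{[q,T]}(Y-Y_q)$ for some rational $q>0$, and
$Y_q$ has a density. Let $\ee$ be an independent standard exponential time. It
follows that $v_n$ converges, uniformly on $[\gep,\infty)$ for each $\gep>0$,
to the function $v(x):=\bbP(x+\inf_{[0,\ee]}Y>0)$, which is positive and
continuous on $(0,\infty)$.

\subsection{The middle block}
The next lemma is standard; the argument goes back to \cite{Lig}.

\begin{lemma}\label{lem:free}
Let $k/n\to T\in(0,1]$, $u_n\to u>0$ and $u_n'\to u'>0$, with $g_T(u'-u)>0$.
Start the walk at $u_n$ and condition it to be at $u'_n$ at time $k$. (In the
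lattice case assume $u_n'-u_n\in kc_n+h_n\Z$. In the window case condition on
$[u'_n,u'_n+\eta h_n)$, with $\eta>0$ fixed.) This walk converges to the bridge
$Y^{u,u'}$ of $Y$ from $u$ to $u'$ of length $T$, which is continuous at $T$.
Moreover $\bbP(\inf Y^{u,u'}=0)=0$ and $\bbP(\inf Y^{u,u'}>0)>0$.
\end{lemma}

\begin{proof}
On $[0,T']$, with $T'<T$, the density of the conditioned walk with respect to
the free one converges boundedly to $g_{T-T'}(u'-u-Y_{T'})/g_T(u'-u)$. This
gives convergence on $[0,T']$. The conditioned steps are exchangeable, so the
oscillation near $T$ is controlled by that near $0$, and the convergence
extends to $[0,T]$. If the infimum of the bridge is $0$, it is attained before
some rational $T'<T$. This has probability $0$ by absolute continuity. The last
claim is \eqref{eq:pos}.
\end{proof}

\subsection{The end blocks}
On a bounded interval, $Y$ is a mixture of time-changed processes
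\eqref{eq:EI} that are not piecewise linear. So Lemma~\ref{lem:X} applies, and
$Y$ has a unique minimizer $\rho$ on $[0,\ee]$. Put $\vec\ee=\ee-\rho$ and
\[
 \vec Y_u=Y_{\rho+u}-\inf_{[0,\ee]}Y\quad(0\le u\le\vec\ee),\qquad
 \vec Y_u=0\quad(u<0).
\]
Then $\vec Y_u>0$ for $0<u<\vec\ee$, and $\vec Y_0=0$ if $Y$ is upward regular.
Fix $t\in(0,1/2)$ such that a.s.\ $\vec\ee\ne t$ and $\vec Y$ does not jump at
$t$, and such that the same holds for $-Y$. This excludes countably many
values. With $m=\lfloor nt\rfloor$, define a measure on $D([-1,t],\R)$ by
\[
 \cM^n_x(F):=\bbE\big[F(x+X^n);\ A_m(x)\big]\big/v_n(x).
\]

\begin{lemma}\label{lem:entrance}
If $x_n\ge0$ and $x_n\to a$, then $\cM^n_{x_n}$ converges weakly to the finite
measure
\[
 \cM_a(F):=\begin{cases}
 \bbE\big[F(a+Y);\ a+\inf_{[0,t]}Y>0\big]\big/v(a)&\text{if }a>0,\\[2pt]
 e^t\,\bbE\big[F(\vec Y)/v(\vec Y_t);\ \vec\ee>t\big]&\text{if }a=0.
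 \end{cases}
\]
\end{lemma}

\begin{proof}
The case $a>0$ is immediate, so let $a=0$. Let $\rho_n$ be the last time at
which $(S_k)_{k\le\zeta}$ attains its minimum. The event
$\{\rho_n=j,\ \zeta=j+k\}$ constrains the first $j$ steps and the next $k$
steps separately, and the geometric weight factorizes. This gives the classical
fact that the steps before and after $\rho_n$ form two independent finite
sequences. The event $A_\zeta(x_n)=A_{\rho_n}(x_n)$ depends only on the first.
So conditioning on it does not change the law of the second. By uniqueness of
$\rho$, the path of the second sequence converges to $\vec Y$, with lifetime
$\vec\ee$.

We claim that the first sequence is negligible given $A_\zeta(x_n)$. Fix
$\gep>0$. Let $T$ be the first time $k$ such that $S_k\le0$ and either
$k>\gep n$ or $\max_{j\le k}S_j>\gep$. If $\rho_n>\gep n$ or
$\max_{j\le\rho_n}S_j>\gep$, then $T\le\zeta$. Since $S_T\le0$, the Markov
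property at $T$ and the monotonicity of $v_n$ give
\begin{equation}\label{eq:pre}
 \bbP\big(T\le\zeta\ \big|\ A_\zeta(x_n)\big)
 \le\bbP\Big(T\le\zeta,\ \min_{j\le T}S_j\ge-x_n\Big).
\end{equation}
Use Skorokhod's representation. If the last event occurs for infinitely many
$n$, there is $u>0$ such that $Y\ge0$ on $[0,u)$ and $0\in\{Y_{u-},Y_u\}$. This
is a null event if $Y$ is downward regular. If it is not, the running infimum
of $Y$ is a step function, by the strong Markov property. The event then
implies that, for some rational $q>0$, the variable $-Y_q$ is one of the
countably many values of the running infimum of $Y_{q+\cdot}-Y_q$. This too has
probability $0$. So \eqref{eq:pre} tends to $0$, which proves the claim.

By the Markov property at time $m$, for bounded continuous $F$ we get
\[
 e^{-m/n}\int F(\omega)\,v_n(\omega_t)\,\cM^n_{x_n}(\dd\omega)
 =\bbE\big[F(x_n+X^n);\ \zeta\ge m\ \big|\ A_\zeta(x_n)\big]
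 \longrightarrow\bbE\big[F(\vec Y);\ \vec\ee>t\big].
\]
Since $v_n\to v$ uniformly on $[\gep,\infty)$, this yields
$\cM^n_{x_n}(F)\to\cM_0(F)$ whenever $F$ vanishes on $\{\omega_t\le\gep\}$. By
the first bound in \eqref{eq:v} and the Markov property at time
$\lfloor m/2\rfloor$,
\[
 \limsup_n\cM^n_{x_n}(\omega_t\le\gep)
 \le\limsup_n\frac{\sup_z\bbP(S_{\lceil m/2\rceil}\in[z,z+\gep])}
 {\bbP(\zeta\le m/2)}
 \le\frac{\gep\,\|g_{t/2}\|_\infty}{1-e^{-t/2}}.
\]
The total masses are bounded by \eqref{eq:v}, and we conclude by letting
$\gep\downarrow0$.
\end{proof}

\subsection{Joining the blocks}
For $\omega,\omega'\in D([-1,t],\R)$, let $\gamma$ be the bridge of $Y$ from
$\omega_t$ to $\omega'_t$ of length $1-2t$. Let $[\omega,\gamma,\omega']\in\Omega$
be the path that follows $\omega$, then $\gamma$, then $\omega'$ backwards. Put
\[
 \Gamma_{a,b}(F):=\iint g_{1-2t}(\omega'_t-\omega_t)\,
 \bbE\big[F([\omega,\gamma,\omega']);\ \inf\gamma>0\big]\,
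 \cM_a(\dd\omega)\,\widetilde\cM_b(\dd\omega'),
\]
where the integrand is $0$ if the density vanishes. Let
$\bar v_n=\tilde v_n(y_n)$ in the lattice and density cases. In the window case
let $\bar v_n$ be the average of $\tilde v_n$ over $[y_n,y_n+h_n)$.

\begin{proposition}\label{prop:local}
With $x_n,y_n$ as in Theorem~\ref{th:walk}, the measures
$\bbK^n_{x_n,y_n}/(v_n(x_n)\bar v_n)$ converge weakly to $\Gamma_{a,b}$.
\end{proposition}

\begin{proof}
Let $F\ge0$ be bounded and continuous. Consider first the lattice and density
cases. The walk $\tilde S_k=S_{n-k}-S_n$, $k\le m$, is a copy of $-S$.
Integrating over the first $m$ and the last $m$ steps, we get
\[
 \frac{\bbK^n_{x_n,y_n}(F)}{v_n(x_n)\tilde v_n(y_n)}
 =\iint H_n(\omega,\omega')\,\cM^n_{x_n}(\dd\omega)\,
 \widetilde\cM^n_{y_n}(\dd\omega').
\]
Here $H_n$ is a product of two factors. The first is
$h_n^{-1}\bbP(S_{n-2m}=z)$, or $f^{*(n-2m)}(z)$, at $z=\omega_t'-\omega_t$. The
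second is the expectation of $F$ over the middle bridge, on the event that this
bridge satisfies the constraint. By Hypothesis~\ref{hyp:walk}, the $H_n$ are
uniformly bounded for large $n$.

Suppose that $(\omega^n,\omega'^n)\to(\omega,\omega')$, where $\omega$ and
$\omega'$ are continuous and strictly positive at $t$. By
Hypothesis~\ref{hyp:walk} and Lemma~\ref{lem:free}, $H_n(\omega^n,\omega'^n)$
converges to the integrand of $\Gamma_{a,b}(F)$. Such pairs carry
$\cM_a\otimes\widetilde\cM_b$, so Lemma~\ref{lem:entrance} gives the result.

In the window case, fix an even integer $K$ and put $y^i=y_n+ih_n/K$. When the
endpoint lies in $[y^i,y^{i+1})$, the constraint on the last block is implied
by $\tilde A_m(y^i)$ and implies $\tilde A_m(y^{i+1})$. After either
replacement, the argument above applies with $\eta=1/K$; the last block is
displaced by at most $h_n\to0$. Hence
\[
 \big(\Gamma_{a,b}(F)+o(1)\big)\frac1K\sum_{i=0}^{K-1}\tilde v_n(y^i)
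 \le\frac{\bbK^n_{x_n,y_n}(F)}{v_n(x_n)}
 \le\big(\Gamma_{a,b}(F)+o(1)\big)\frac1K\sum_{i=1}^{K}\tilde v_n(y^i).
\]
The two Riemann sums enclose $\bar v_n$ and differ by at most
$\tilde v_n(y^K)/K$. The lower one is at least $\tilde v_n(y^{K/2})/2$, and so
at least $\tilde v_n(y^K)/4$ by \eqref{eq:v}. Their ratio is therefore at most
$1+4/K$. Let $K\to\infty$.
\end{proof}

By Lemma~\ref{lem:mass}, $t$ can be chosen so that $\Gamma_{a,b}(1)>0$. The
positive bridges then converge to $\Gamma_{a,b}/\Gamma_{a,b}(1)$, which does
not depend on the choice of $x_n$ and $y_n$. For $a,b>0$, Lemma~\ref{lem:free}
with $T=1$ identifies this limit as $\bbP(a+X\in\cdot\mid a+\inf X>0)$. By
\S\ref{sec:red}, the limit is always $\bQ^X_a$. Under the regularity
assumptions of the theorem, $\cM_a$ and $\widetilde\cM_b$ are carried by paths
with no jump at time $0$. So the limit has no jump at $0$ or $1$. This proves
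Theorem~\ref{th:walk}.\qed

\appendix

\section{Positivity of the limiting mass}

\begin{lemma}\label{lem:mass}
If $g_1(b-a)>0$, then $\Gamma_{a,b}(1)>0$ for all small $t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:free}, it suffices that $\cM_a\otimes\widetilde\cM_b$ charge
$\{g_{1-2t}(\omega'_t-\omega_t)>0\}$. The measure $\cM_a$ is nonzero for small
$t$, unless $a=0$ and $Y$ is nonincreasing.

Since $Y$ has densities, \cite[Theorem~24.10]{Sat} leaves two possibilities.
Either every $Y_T$ has support $\R$, or one of $\pm Y$ is a driftless
subordinator with infinite L\'evy measure plus a linear drift, and the support
is the corresponding half-line. Moreover $g_T>0$ in the interior of the support
(compare \cite{Sha}). Indeed $g_T=g_{T/2}*g_{T/2}$, and $\{g_{T/2}>0\}$ is open
and dense in the support of $Y_{T/2}$. This settles the first case.

In the second case we may assume, by time reversal, that $Y_u+cu$ is a
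driftless subordinator. Then $g_T(z)>0$ if and only if $z>-cT$, so $b-a>-c$. It
suffices to show, for each $\gep>0$ and all small $t$, that
$\cM_a(\omega_t<a+\gep)>0$ and $\widetilde\cM_b(\omega'_t>b-\gep)>0$. These are
clear for $a>0$ and for $b>0$, respectively. If $b=0$, then $c>0$, so $Y$ is
not monotone and $\widetilde\cM_0\ne0$. Finally let $a=0$. After its jumps of
size at least $\gep$ are removed, $Y$ still has positive jumps. So, with
positive probability, $\vec\ee>0$ and $Y$ has no jump of size at least $\gep$
before $\ee$. On this event $\vec Y_0<\gep$, and right-continuity ends the
proof.
\end{proof}

\section{The counterexamples of Remark~\ref{rem:sharp}}\label{app:ex}

\subsection{Piecewise linear limits}
Take $x_n=y_n=0$ and the two lists of length $n$
\[
 (1,-1,0,\dots,0),\qquad
 \big(1+(n-2)n^{-2},\,-1,\,-n^{-2},\dots,-n^{-2}\big).
\]
Both walks converge to $\ind_{[U_1,1]}-\ind_{[U_2,1]}$. For the first list, the
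constraint only says that $+1$ comes before $-1$. For the second, it forces the
positive step to come first. So the conditioned limits differ.

\subsection{Arrays without a local limit theorem}
Let $n$ be even. Choose $d_1,\dots,d_n$ with sum $0$ and
$\max_i\big||d_i|\sqrt n-1\big|\to0$. Choose $e_\pm=\pm c/\sqrt n+o(1/n)$, where
$c^2=e/(e-1)$. We can do so in such a way that the only integer relations among
these $n+2$ numbers are the multiples of $\sum_id_i=0$. Define $p_n$ by
\[
 p_n^n=n^{-1/2}\,n!/(2n)^n,
\]
so that $p_n\to1/(2e)$. Let a step take each value $d_i$ with probability
$1/(2n)$, the value $0$ with probability $p_n$, and each value $e_\pm$ with
probability $1/4-p_n/2$. The steps are uniformly small, with mean $o(1/n)$ and
variance $(1+o(1))/n$. So the walks converge to Brownian motion.

On $\{S_n=0\}$, the steps are either an ordering of $d_1,\dots,d_n$ or all
zero. The probabilities of these two events are in the ratio $1:n^{-1/2}$. By
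Kallenberg's theorem, the bridges converge to the Brownian bridge. An ordering
of the $d_i$ has no ties, so exactly one of its $n$ cyclic shifts is
nonnegative. Under the constraint the ratio becomes $n^{-1}:n^{-1/2}$. Hence the
positive bridge from $0$ to $0$ is identically zero with probability tending
to one.

\begin{thebibliography}{99}

\bibitem{AP} J. Abramson and J. Pitman, \emph{Concave majorants of random walks
and related Poisson processes}, Combin. Probab. Comput. 20 (2011), 651--682.

\bibitem{AR} L. Addario-Berry and B. Reed, \emph{Ballot theorems for random
walks with finite variance}, arXiv:0802.2491.

\bibitem{AU} O. Angtuncio Hern\'andez and G. Uribe Bravo, \emph{Dini derivatives
for exchangeable increment processes and applications}, arXiv:1903.04745.

\bibitem{BM} N. Broutin and J.-F. Marckert, \emph{Asymptotics of trees with a
prescribed degree sequence and applications}, Random Structures Algorithms 44
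(2014), 290--316.

\bibitem{CC} F. Caravenna and L. Chaumont, \emph{An invariance principle for
random walk bridges conditioned to stay positive}, Electron. J. Probab. 18
(2013), no.~60.

\bibitem{CD} L. Chaumont and R. A. Doney, \emph{Invariance principles for local
times at the maximum of random walks and L\'evy processes}, Ann. Probab. 38
(2010), 1368--1389.

\bibitem{CU} L. Chaumont and G. Uribe Bravo, \emph{Shifting processes with
cyclically exchangeable increments at random}, arXiv:1405.1335.

\bibitem{DW} D. Denisov and V. Wachtel, \emph{Random walks in cones}, Ann.
Probab. 43 (2015), 992--1044.

\bibitem{DMZZ} P. Diaconis, E. Mayer-Wolf, O. Zeitouni and M. Zerner, \emph{The
Poisson--Dirichlet law is the unique invariant distribution for uniform
split-merge transformations}, Ann. Probab. 32 (2004), 915--938.

\bibitem{Don} R. A. Doney, \emph{Local behaviour of first passage
probabilities}, Probab. Theory Related Fields 152 (2012), 559--588.

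\bibitem{DurW} J. Duraj and V. Wachtel, \emph{Invariance principles for random
walks in cones}, arXiv:1508.07966.

\bibitem{Ess} C. G. Esseen, \emph{On the concentration function of a sum of
independent random variables}, Z. Wahrsch. Verw. Gebiete 9 (1968), 290--308.

\bibitem{GK} B. V. Gnedenko and A. N. Kolmogorov, \emph{Limit Distributions for
Sums of Independent Random Variables}, Addison-Wesley, 1954.

\bibitem{JP} K. Joag-Dev and F. Proschan, \emph{Negative association of random
variables with applications}, Ann. Statist. 11 (1983), 286--295.

\bibitem{Kai} W. D. Kaigh, \emph{An invariance principle for random walk
conditioned by a late return to zero}, Ann. Probab. 4 (1976), 115--121.

\bibitem{Kal73} O. Kallenberg, \emph{Canonical representations and convergence
criteria for processes with interchangeable increments}, Z. Wahrsch. Verw.
Gebiete 27 (1973), 23--36.

\bibitem{Kal} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed.,
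Springer, 2002.

\bibitem{Kni} F. B. Knight, \emph{The uniform law for exchangeable and L\'evy
process bridges}, Ast\'erisque 236 (1996), 171--188.

\bibitem{Lig} T. M. Liggett, \emph{An invariance principle for conditioned sums
of independent random variables}, J. Math. Mech. 18 (1968), 559--570.

\bibitem{Mar} C. Marzouk, \emph{Scaling limits of random looptrees and bipartite
plane maps with prescribed large faces}, arXiv:2202.08666.

\bibitem{Sat} K. Sato, \emph{L\'evy Processes and Infinitely Divisible
Distributions}, Cambridge University Press, 1999.

\bibitem{Sha} M. Sharpe, \emph{Zeroes of infinitely divisible densities}, Ann.
Math. Statist. 40 (1969), 1503--1505.

\bibitem{Soh} J. Sohier, \emph{A functional limit convergence towards Brownian
excursion}, arXiv:1012.0118.

\bibitem{Spi} F. Spitzer, \emph{A combinatorial lemma and its application to
probability theory}, Trans. Amer. Math. Soc. 82 (1956), 323--339.

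\bibitem{Sto} C. Stone, \emph{On local and ratio limit theorems}, Proc. Fifth
Berkeley Symp. Math. Statist. Probab., Vol.~II, Part~2 (1967), 217--224.

\bibitem{Uri} G. Uribe Bravo, \emph{Bridges of L\'evy processes conditioned to
stay positive}, Bernoulli 20 (2014), 190--206.

\bibitem{VW} V. A. Vatutin and V. Wachtel, \emph{Local probabilities for random
walks conditioned to stay positive}, Probab. Theory Related Fields 143 (2009),
177--217.

\bibitem{Ver} W. Vervaat, \emph{A relation between Brownian bridge and Brownian
excursion}, Ann. Probab. 7 (1979), 143--149.

\bibitem{Xu} J. Xu, \emph{Aperiodic random walks: uniform estimates, local
limits and invariance principles}, arXiv:2609.02257.

\end{thebibliography}
\end{document}
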